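\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\title{Counting pairs of integer polynomials with small resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of Beresnevich, Bernik and G\"otze on the number of pairs of integer
polynomials of degree $n$ and height at most $Q$ whose resultant satisfies $0<|R|\le Q^{2n-2w}$.
We find the exact growth exponent of this number for all large $n$ and $0\le w\le n-C\sqrt n$,
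where $C$ is an absolute constant, and we find it to within $1$ for all $n\ge2$ and $0\le w\le n$.
For large $n$ the conjectured exponent $2n+2-2w$ is correct up to an explicit threshold close to
$\sqrt n$. Beyond the threshold the exponent is $n+(n-w+\frac12)^2/n+O(1/n)$.
The proof rests on a sharp bound for the number of integer polynomials that are small on a system
of discs. This bound also gives the order of the largest number of algebraic numbers in a short
interval, and the estimate for minimal polynomials with small derivative expected by Kudin and
Vasilyev.
\end{abstract}

\section{Introduction}

Two integer polynomials without common roots cannot both be very small at the same place, because
their resultant is a non-zero integer. This principle underlies Gelfond's transcendence
criterion \cite{Gelfond} and Bernik's solution of the Baker--Schmidt problem \cite{Bern83}.
It says nothing when the resultant is small but still larger than $1$. In that case one wants to
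know how often it can be so small.

We write $H(P)$ for the largest absolute value of a coefficient of $P$, and $R(P_1,P_2)$ for the
resultant. The constants in $\ll$ and $\asymp$ depend only on the degree $n\ge2$, and
$y_+=\max(y,0)$. Let $\PP_n(Q,v)$ be the set of minimal polynomials $P\in\Z[x]$ of degree $n$ and
height at most $Q$ that have a root $\alpha\in(-\frac12,\frac12)$ with $|P'(\alpha)|<Q^{1-v}$.
By a refined use of resultants, A.~Kudin and D.~Vasilyev obtained the following estimate.

\begin{theorem}[\cite{KV}]\label{th:KV}
If $n\ge3$ and $1.4\le v\le\frac7{16}(n+1)$, then $\#\PP_n(Q,v)\ll Q^{n+1-v/7}$ for large $Q$.
\end{theorem}

They expected that $v/7$ could be replaced by $v$, as was known for $v\le\frac32$ \cite{BVK}.
The counting problem for the resultant itself was posed by V.~Beresnevich, V.~Bernik and
F.~G\"otze \cite[Problem 2]{BBG}. It asks for the size of the set
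\[
\RR_n(Q,w)=\{(P_1,P_2)\in\Z[x]^2:\ \deg P_i=n,\ H(P_i)\le Q,\ 0<|R(P_1,P_2)|\le Q^{2n-2w}\},
\]
where $0\le w\le n$.

\begin{theorem}[{\cite[Theorem 2]{BBG}}]\label{th:BBG}
If $0\le w<n$, then $\#\RR_n(Q,w)\gg Q^{2n+2-2w-\frac2n(2w-n-1)_+}$ for large $Q$.
\end{theorem}

In \cite{BBG} this exponent is conjectured to be optimal. We are not aware of an earlier sharp
upper bound in a range of $w$ that grows with $n$. To state our results, put
\[
\nu_j(y)=\frac{j(y-1-j)}n,\qquad \nu(y)=\max_{j=0,1,\dots,n-1}\nu_j(y),\qquad
t_0=1+\min_{j=1,\dots,n-1}\Big(j+\frac nj\Big).
\]
Thus $\nu(t_0)=1$ and $2\sqrt n+1\le t_0\le2\sqrt n+2$.

\begin{theorem}\label{th:all}
For all $n\ge2$ and $0\le w\le n$ we have, as $Q\to\infty$,
\[
Q^{2n+1-2w+\nu(2w)}\ll\#\RR_n(Q,w)\le Q^{2n+2-2w+\nu(2w)+o(1)} .
\]
\end{theorem}

So the conjecture fails whenever $2w>t_0$, for example for $n=5$ and $w=3$.
Our main result closes the remaining gap of a factor $Q$.

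\begin{theorem}\label{th:main}
There are absolute constants $C$ and $n_0$ such that for $n\ge n_0$ and $0\le w\le n-C\sqrt n$
\[
\lim_{Q\to\infty}\frac{\log\#\RR_n(Q,w)}{\log Q}=
\begin{cases}
2n+2-2w,& 2w\le t_0,\\
2n+1-2w+\nu(2w),& 2w\ge t_0.
\end{cases}
\]
\end{theorem}

The second expression differs from $n+(n-w+\frac12)^2/n$ by at most $\frac1{4n}$.
For $n<n_0$ and for $w>n-C\sqrt n$ we do not determine the exact exponent.
The new lower bound comes from an elementary construction, and the substance of both theorems
lies in the upper bounds. Their main tool, Lemma~\ref{lm:count}, has two further consequences.
The first concerns algebraic numbers in short intervals, studied in \cite{BG,BGK}.

\begin{theorem}\label{th:int}
Let $n\ge2$, $0\le t\le2n$ and let $Q$ be large. The largest number of algebraic numbers of degree
$n$ and height at most $Q$ in a real interval of length $Q^{-t}$ is $\asymp Q^{n+1-t+\nu(t)}$.
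\end{theorem}

The second confirms the expectation of \cite{KV} in a range containing that of Theorem~\ref{th:KV}.

\begin{theorem}\label{th:der}
If $n\ge2$ and $0\le v\le\frac49(n+1)$, then $\#\PP_n(Q,v)\ll Q^{n+1-v}$.
\end{theorem}

Lemma~\ref{lm:count} is an arithmetic analogue of M.~Noether's bound for linear series on plane
curves (see \cite{Har}). Its proof uses the generalized resultants that A.~Po\"els
\cite{Po1,Po2} introduced for uniform approximation and Wirsing's problem. The dimension estimate
\eqref{eq:dim} is due to him. For Theorem~\ref{th:main} we also have to show that near equality in
Lemma~\ref{lm:count} is rare. As in \cite{Gelfond,KV}, we do this by passing to an irreducible
divisor that is unusually small. The divisor is extracted in Lemma~\ref{lm:div} from a short vector
of the dual lattice. This step is inspired by the recurrence argument of Davenport and
Schmidt \cite{DS} and by Reider's theorem on surfaces \cite{Rei}.

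\section{Auxiliary statements}

The function $\nu$ is convex and non-decreasing, and
\begin{equation}\label{eq:nu}
\nu_j(y)=\frac{(y-1)^2}{4n}-\frac1n\Big(j-\frac{y-1}2\Big)^2,\qquad
0\le\nu(y)\le\frac{(y-1)_+^2}{4n}.
\end{equation}
For $0\le y\le2n$ the maximum defining $\nu(y)$ is attained at some $j$ with
$|j-\frac{y-1}2|\le\frac12$. In particular the slope of $\nu$ at such $y$ is at least $(y-2)/(2n)$.

A \emph{form of degree $N$} is a polynomial of degree at most $N$, whose missing roots are placed at
$\infty$. Forms are \emph{coprime} if they have no common root in $\C\cup\{\infty\}$, and
irreducible integer forms are taken to be primitive. On $\C\cup\{\infty\}$ put
\[
[x,y]=\frac{|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}},\qquad |S|(x)=\frac{|S(x)|}{(1+|x|^2)^{N/2}}.
\]
Then $|S|(x)\asymp H(S)\prod_\beta[x,\beta]$, where $\beta$ runs over the roots of $S$.
We also have $H(S_1S_2)\asymp H(S_1)H(S_2)$. A substitution from $\mathrm{GL}_2(\Z)$ with bounded
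entries changes all these quantities by bounded factors. By such a substitution any $O(1)$ given
points can be moved into a bounded part of $\C$.

A \emph{system} $Z$ is a list of $n$ discs with centres $\zeta_i\in\C\cup\{\infty\}$ and radii
$0<\rho_i\le1$, invariant under complex conjugation. It defines a weight and a norm on forms of
any degree:
\[
\phi(x)=\prod_{i=1}^n\max([x,\zeta_i],\rho_i),\qquad \|S\|=\sup_x\frac{|S|(x)}{\phi(x)}.
\]
Clearly $H(S)\ll\|S\|$ and $\|SU\|\ll\|S\|H(U)$. Let $\B(Z)$ be the set of integer forms $S$ of
degree $n$ with $\|S\|\le Q$. It grows when the radii grow. Put
$\delta_{ii'}=\max([\zeta_i,\zeta_{i'}],\rho_i,\rho_{i'})$ and define $t=t(Z)$, $\ka=\ka(Z)$ and
$\la=\la(Z)$ by
\[
Q^{-t}=\prod_{i,i'}\delta_{ii'},\qquad Q^{-\ka}=\prod_{i<i'}\delta_{ii'},\qquad
Q^{-\la}=\prod_{i\le i'}\delta_{ii'},\qquad\text{so that}\quad \la=t-\ka .
\]
In this section relations between exponents of $Q$ are understood up to $O_n(1/\log Q)$.

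Two systems are \emph{close} if their radii agree up to bounded factors and their $i$-th centres
are at distance $\ll\rho_i$ for each $i$. Their norms are then comparable. Dilating a symmetric
convex body by a bounded factor changes its number of integer points by a bounded factor. So the
union of the sets $\B(Z')$ over all $Z'$ close to $Z$ has $\ll\#\B(Z)$ elements.

\begin{lemma}\label{lm:vol}
For $n\le N\le2n$, the real forms of degree $N$ with $\|S\|\le1$ fill a body of volume
$\asymp Q^{-\la}$.
\end{lemma}

\begin{proof}
Add $N+1-n$ discs of radius $1$, which changes neither $\phi$ nor $\la$. In order of increasing
radius, choose points $w_i$ with $[w_i,\zeta_i]\le\rho_i/3$ at distance $\gg\rho_i$ from the points
chosen earlier. Then $[w_i,w_{i'}]\asymp\delta_{ii'}$ for $i\ne i'$, and
$\phi(w_i)\asymp\prod_{i'}\delta_{ii'}$. A form $E_i$ of height $\rho_i$ with roots $w_{i'}$,
$i'\ne i$, satisfies $\|E_i\|\ll1$ and $|E_i|(w_i)\asymp\phi(w_i)$. By Lagrange interpolation,
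$\|S\|\asymp\max_i|S|(w_i)/\phi(w_i)$ for every complex form $S$ of degree $N$.

By Vandermonde's formula, the largest determinant of $N+1$ complex forms of norm at most $1$ is
therefore $\asymp\prod_i\phi(w_i)/\prod_{i<i'}[w_i,w_{i'}]\asymp Q^{-\la}$. The same holds for real
forms, since taking real or imaginary parts does not increase the norm. The volume of a symmetric
convex body is comparable to the largest determinant of its vectors.
\end{proof}

Let $Q^{h_1}\le\dots\le Q^{h_{n+1}}$ be the successive minima of $\|\cdot\|$ on integer forms of
degree $n$, attained at independent forms $S_1,\dots,S_{n+1}$. Let $j$ be the number of $h_i$
exceeding $1$, and let $g=\sum_i(h_i-1)_+$. By Lemma~\ref{lm:vol} and Minkowski's second theorem,
$\sum_i h_i=\la$. The standard count of lattice points in terms of the minima gives
\begin{equation}\label{eq:F}
\#\B(Z)\asymp Q^F,\qquad F=\sum_i(1-h_i)_+=n+1-\la+g .
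\end{equation}

\begin{lemma}\label{lm:count}
Suppose that $\B(Z)$ contains two coprime forms. Then $j\le n-1$ and $g\le\nu(\la)$, so that
\[
\#\B(Z)\ll Q^{n+1-\la+\nu(\la)} .
\]
More precisely, if $j\ge1$ and $\eps=h_1-g/j$, then $\eps\ge0$ and
\begin{equation}\label{eq:defect}
g\le\nu_j(\la)-\frac{j(n-j-1)}n\,\eps .
\end{equation}
Moreover, for $0\le r<j$ the last minimum $Q^h$ of $\|\cdot\|$ on integer forms of degree $n+r$
satisfies
\begin{equation}\label{eq:last}
h-h_1\ge1-\frac{j\eps}{j-r}.
\end{equation}
\end{lemma}

\begin{proof}
Put $k=n+1-j\ge2$. If $j=0$ then $g=0$, so let $j\ge1$. Let $V_i^r$ be the span over $\Q$ of the
forms $x^aS_b$ of degree $n+r$, where $0\le a\le r$ and $b\le i$. We claim that
\begin{equation}\label{eq:dim}
\dim V_i^r\ge i+r,\qquad \dim V_k^r\ge k+2r\qquad(0\le r\le j).
\end{equation}
Let $W$ be a space of forms of dimension $e\ge1$. Comparing degrees gives $\dim(W+xW)\ge e+1$.
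If equality holds, then $\{S\in W:xS\in W\}$ has codimension $1$ in $W$. Imposing this condition
$e-1$ times, we find $S\ne0$ with $S,xS,\dots,x^{e-1}S\in W$, and these forms span $W$. Hence either
$W$ has a common root, possibly $\infty$, or $W$ is the whole space. The spaces $V_k^r$ have no
common root, so \eqref{eq:dim} follows by induction on $r$.

By \eqref{eq:dim} there are $k+2r$ independent integer forms of degree $n+r$ with the following
bounds for their norms: $Q^{h_1}$ taken $r+1$ times, $Q^{h_2},\dots,Q^{h_{k-1}}$ once each, and
$Q^{h_k}$ taken $r+1$ times. Complete them to a basis by $j-r$ forms of norm at most $Q^h$.
Since $h_1+\dots+h_k=k-F$, Lemma~\ref{lm:vol} gives $\la\le k-F+r(h_1+h_k)+(j-r)h$, that is,
\begin{equation}\label{eq:det}
g+j\le r(h_1+h_k)+(j-r)h .
\end{equation}
For $r<j$ this yields \eqref{eq:last}, because $h_k\le1$ and $g=j(h_1-\eps)$.
For $r=j$ it yields $\eps\ge1-h_k\ge0$. Therefore
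\[
n+1-\la+g=F\le(k-1)(1-h_1)+(1-h_k)\le(n-j)\Big(1-\frac gj-\eps\Big)+\eps,
\]
which is \eqref{eq:defect}.
\end{proof}

The next lemma attaches a system to a pair with a given resultant.

\begin{lemma}\label{lm:koebe}
Let $P_1,P_2$ be coprime integer forms of degree $n$ with $\max H(P_i)\asymp Q$. There are an integer
$0\le c\le4n$ and a system $Z$ centred at the roots of $P=P_2-cP_1$ such that $\|P\|,\|P_1\|\ll Q$
and $|R(P_1,P_2)|\asymp Q^{2n-t(Z)}$.
\end{lemma}

\begin{proof}
After a bounded substitution, the coefficient of $x^n$ in $P_1$ or $P_2$ is $\asymp Q$ in absolute
value. The map $f=P_2/P_1$ has at most $2n-2$ critical values. So for some $c\in\{0,2,\dots,4n\}$
the disc $|y-c|<1$ contains neither a critical value nor $f(\infty)$. Then the coefficient $a$ of
$x^n$ in $P$ satisfies $|a|\asymp Q$, and the roots $\zeta_i$ of $P$ are simple and bounded. Write
\[
\frac{P_1}P=\frac1{f-c}=c_0+\sum_i\frac{r_i}{x-\zeta_i},\qquad |c_0|\le1,\qquad
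r_i=\frac1{f'(\zeta_i)}=\frac{P_1(\zeta_i)}{P'(\zeta_i)} .
\]
The $n$ branches of $f^{-1}$ on the disc are univalent and have disjoint images in $\C$. Koebe's
one-quarter theorem gives $|r_i|\le4|\zeta_i-\zeta_{i'}|$ for $i'\ne i$. Take
$\rho_i=\min(1,|r_i|)$. Then $\rho_i\asymp|r_i|$, so $\|P\|,\|P_1\|\ll Q$, and
$\delta_{ii'}\asymp|\zeta_i-\zeta_{i'}|$ for $i\ne i'$. Finally,
\[
|R(P_1,P_2)|=|a|^n\prod_i|P_1(\zeta_i)|=|a|^{2n}\prod_i|r_i|\prod_{i\ne i'}|\zeta_i-\zeta_{i'}|.
\qedhere
\]
\end{proof}

Call a system \emph{paired} if every index $i$ has a partner $i'\ne i$ with
$[\zeta_i,\zeta_{i'}]\le\rho_i$ and $\rho_{i'}\le\rho_i$. Then $\delta_{ii'}=\rho_i$, and each
unordered pair occurs in this way at most twice. Hence
\begin{equation}\label{eq:paired}
Q^{-2\ka}\le\prod_i\rho_i .
\end{equation}

\begin{lemma}\label{lm:paired}
The paired systems whose radii are prescribed up to bounded factors fall into
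$\ll\prod_i\rho_i^{-1/2}$ classes of close systems.
\end{lemma}

\begin{proof}
Round the radii up to powers of $2$ and go through the discs in order of increasing radius. Select
$\zeta_i$ and $\bar\zeta_i$ unless $\zeta_i$ is within $10\rho_i$ of a centre selected earlier. Up to
$O(1)$ choices, the class is determined by the positions of the selected centres, each to within
its radius.

The partner $i'$ of a selected index $i$ has $\rho_{i'}=\rho_i$. Otherwise $\zeta_i$ would lie within
$6\rho_i$ of a centre selected earlier. If $[\zeta_i,\bar\zeta_i]\le3\rho_i$, then $\zeta_i$ has
$\ll\rho_i^{-1}$ positions, and we charge this factor to the two discs $i,i'$. Otherwise it has
$\ll\rho_i^{-2}$ positions, and we charge this factor to $i$, $i'$ and their conjugates, which are
four distinct discs. By the selection rule no disc is charged twice.
\end{proof}

For an irreducible integer form $A$ of degree $d\le n$ with roots $\beta_1,\dots,\beta_d$, define
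$\mu$ and $\chi$ by
\[
H(A)=Q^\mu,\qquad \prod_{b<b'}[\beta_b,\beta_{b'}]=Q^{-\chi}.
\]
The discriminant of $A$ is a non-zero integer, so $0\le\chi\le(d-1)\mu$.

\begin{lemma}\label{lm:disc}
The number of irreducible integer forms with given $d$, $\mu\le1$ and $\chi$ is at most
$Q^{(d+1)\mu-\chi/3+o(1)}$.
\end{lemma}

\begin{proof}
We may assume that $d\ge2$ and that $B=Q^\mu$ is large. We use systems of $d$ discs, with $B$ in
place of $Q$, and put $y=\chi/\mu\le d$. Centre the discs at the roots of $A$. Let each radius be
the larger of $\rho$ and the distance to the nearest other root, where $\rho\in[0,1]$ is chosen so
that $\la=y$. This system is paired, and $\prod_i\rho_i^{-1/2}\le B^{y/3}$ by \eqref{eq:paired}.
By Lemma~\ref{lm:paired} these systems fall into $\ll B^{y/3}(\log B)^d$ classes. A class arises
either from a single form $\pm A$, or from at least two coprime forms. In both cases it arises from
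$\ll B^{d+1-y+y/4}$ forms, by Lemma~\ref{lm:count} and \eqref{eq:nu}. It remains to note that
$\frac13-1+\frac14<-\frac13$.
\end{proof}

We measure the proximity of $A$ to a system $Z$ by the numbers $\ell$ and $u=\sum_iu_i$, where
\[
Q^{-\ell}=\prod_b\phi(\beta_b),\qquad Q^{-u_i}=\min_b\max([\zeta_i,\beta_b],\rho_i).
\]

\begin{lemma}\label{lm:tree}
We have $\ell/d\le u\le t$. If $t$ and $\mu$ are bounded, then $u\ge\ell-\chi-2\sqrt{\ka\chi}-o(1)$.
\end{lemma}

\begin{proof}
The first assertion is clear. For $\tau>0$ take the roots of $A$ and the centres with
$\rho_i\le Q^{-\tau}$, and join two of these points if their distance is at most $Q^{-\tau}$. Each
connected component has diameter $\ll Q^{-\tau}$. Let $p$ be its number of centres and $q$ its number
of roots. Write $\int$ for summation over the components followed by integration over $\tau>0$. Then
\[
\ell=\int pq,\qquad u=\int p\min(q,1),\qquad 2\ka=\int p(p-1),\qquad 2\chi=\int q(q-1).
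\]
For $p,q\ge1$ we have $pq-p=(q-1)+(p-1)(q-1)\le\frac12q(q-1)+\sqrt{p(p-1)q(q-1)}$.
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lm:div}
Let $S\ne0$ be an integer form of degree $n$. Let $0\le r\le n$, and let $\Lambda$ be the last minimum
of $\|\cdot\|$ on integer forms of degree $n+r$. If $\Lambda/\|S\|$ is large enough in terms of $n$,
then $S$ has an irreducible divisor $A$, of some degree $d\ge1$, with
\[
\prod_{A(\beta)=0}\phi(\beta)\ll\big(\|S\|/\Lambda\big)^d\,H(A)^{-r-2}.
\]
\end{lemma}

\begin{proof}
After a bounded substitution the centres and the roots of $S$ are bounded. Then the leading
coefficient of any divisor of $S$ is comparable to its height. Also, up to bounded factors, the norm
of a polynomial does not depend on the degree assigned to it as a form. Choose $c\in[0,1]$ such that
the real polynomial $\omega(x)=\prod_i(x-\zeta_i-c\rho_i)$ satisfies $|\omega(\beta)|\gg\phi(\beta)$
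at all roots $\beta$ of $S$. Note that $\|\omega\|\ll1$.

By Mahler's theorem on dual minima \cite[Chapter VIII]{Cas}, there is a non-zero linear functional
$\psi$ on forms of degree $n+r$, integral on integer forms, with $|\psi(U)|\ll\|U\|/\Lambda$. This
bound extends to complex $U$. The integers $\psi(x^aS)$, $0\le a\le r$, are less than $1$ in
absolute value, so they vanish. Let $A_0$ be a primitive divisor of $S$ of least degree such that
$\psi$ vanishes on all multiples of $A_0$. It is not constant, so we can write $A_0=AA_1$ with $A$
irreducible of degree $d\ge1$.

The functional $\psi_1(U)=\psi(A_1U)$ is defined on forms of degree $n+r-\deg A_1\ge d+r$. It is
non-zero and vanishes on multiples of $A$. Hence
\[
\psi_1(U)=\sum_{A(\beta)=0}\gamma_\beta\frac{U(\beta)}{A'(\beta)},\qquad
\gamma_\beta=\psi_1\Big(\frac A{x-\beta}\Big)\in\Q(\beta),
\]
where the numbers $\gamma_\beta$ are conjugate and non-zero. By Gauss's lemma the coefficients of
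$A/(x-\beta)$ generate the ideal $\mathfrak b=(1,\beta)^{-1}$, whose norm is the absolute value of
the leading coefficient of $A$. For $0\le a\le r+1$ we have
$\gamma_\beta\beta^a=\psi_1(x^aA/(x-\beta))\in\mathfrak b$. Thus $\gamma_\beta\in\mathfrak b^{r+2}$, and
\begin{equation}\label{eq:norm}
\prod_\beta|\gamma_\beta|\gg H(A)^{r+2}.
\end{equation}

Now divide with remainder: $\omega A_0/(x-\beta)=SW+U$, where $\deg U<n$. The left side has norm
$\ll H(A_0)\ll H(S)$. So $H(W)\ll1$ and $\|U\|\ll\|S\|$. Moreover $A_1$ divides $U$, and
$U/A_1\equiv\omega A/(x-\beta)\pmod A$. Therefore
$|\gamma_\beta\omega(\beta)|=|\psi(U)|\ll\|S\|/\Lambda$. Multiply over $\beta$ and use \eqref{eq:norm}.
\end{proof}

\section{Proof of Theorems \ref{th:all} and \ref{th:main}}

Put $t=2w$. We start with the lower bounds. For $2<t\le2n$ choose $j\ge1$ with $\nu(t)=\nu_j(t)$ and
put $\theta=(t-1-j)/n$. Then
\begin{equation}\label{eq:theta}
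0<\theta\le\frac t{2n},\qquad (n-j)(1-\theta)=n+1-t+\nu(t).
\end{equation}
Let $P_1$ be monic of degree $n$ and height at most $Q/2$, and let $P_2=P_1+V$. Here $V\ne0$,
$\deg V\le n-j-1$ and $H(V)\le cQ^{1-\theta}$ with a small $c=c(n)>0$. For $t=2n$ we take $V=1$
instead. For each $V$, all but $o(Q^n)$ choices of $P_1$ are irreducible. Since $P_1$ is monic, these
choices give
\[
0<|R(P_1,P_2)|=|R(P_1,V)|\le Q^{n-j-1+n(1-\theta)}=Q^{2n-t}.
\]
By \eqref{eq:theta} we obtain $\gg Q^{2n+1-t+\nu(t)}$ pairs. Together with Theorem~\ref{th:BBG}, this
proves the lower bounds in both theorems.

We turn to the upper bounds. Written in terms of $Q$ and $X=Q^{2n-t}$, they increase with both
variables, while $t$ decreases when $Q$ is decreased and $X$ is fixed. By dyadic summation it is
therefore enough to count the pairs with $\max H(P_i)\asymp Q$. Apply Lemma~\ref{lm:koebe} to such a
pair. Enlarge the radii and round them to powers of $2$, so that $t(Z)=t+O_n(1/\log Q)$.
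After multiplying $Q$ by a constant, we obtain a triple $(P,Z,P_1)$ in which $Z$ is centred at the
roots of $P$, and $P,P_1\in\B(Z)$ are coprime. Each triple comes from $O_n(1)$ pairs.

Assume that there are at least $Q^{2n+2-t+E-o(1)}$ triples along a sequence $Q\to\infty$. We have to
bound $E$. We shall attach to $(P,Z)$ finitely many parameters that are bounded in terms of $n$,
such as $\log_Q\rho_i$, $\ka$, $h_1$, $j$ and $g$. Split the range of each into intervals of length
$1/\log Q$, keep the most popular interval, and pass to a subsequence. At the cost of a factor
$Q^{o(1)}$ we may thus assume that each parameter tends to a limit, uniformly over the retained
triples. From now on the letters denote these limits, so the inequalities of Section~2 hold without
error terms. By \eqref{eq:F}, each $P$ occurs in at most
\begin{equation}\label{eq:partners}
Q^{n+1-t+\ka+g+o(1)}
\end{equation}
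triples. Put $\delta_i=\min_{i'\ne i}\delta_{ii'}$ and $Q^{-\sigma}=\prod_i\delta_i$.

\begin{statement}\label{st:1}
We have $\sigma\le2\ka$, $\sigma+2\ka\le t$ and
\[
E\le g+\nu(\ka+\sigma)-\sigma/2\le\nu(t)-\sigma/4 .
\]
If $j=0$, then $E\le0$.
\end{statement}

\begin{proof}
Let $Z'$ have the same centres as $Z$ and the radii $\delta_i\ge\rho_i$. It is paired, and it has the
same numbers $\delta_{ii'}$ for $i\ne i'$. Thus $\sigma+2\ka=t(Z')\le t$ and $\la(Z')=\ka+\sigma$,
while $\sigma\le2\ka$ by \eqref{eq:paired}. Since $P,P_1\in\B(Z')$, Lemmas~\ref{lm:count}
and~\ref{lm:paired} show that the number of forms $P$ is at most
\[
Q^{\sigma/2}\,Q^{n+1-\ka-\sigma+\nu(\ka+\sigma)+o(1)} .
\]
Multiplying by \eqref{eq:partners} gives the first bound for $E$. If $j=0$, then $g=0$ and $\B(Z')$
contains $n+1$ independent forms. The term $\nu(\ka+\sigma)$ can then be omitted by \eqref{eq:F}, so
$E\le0$.

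Finally, $g\le\nu(t-\ka)$ by Lemma~\ref{lm:count}. As $\sigma\le t-\ka$, convexity gives
$\nu(t-\ka)+\nu(\ka+\sigma)\le\nu(t)+\nu(\sigma)$. Here $\nu(\sigma)\le\sigma/4$, because
$\sigma\le t/2\le n$.
\end{proof}

This proves Theorem~\ref{th:all}. For Theorem~\ref{th:main} let $C$ be a large absolute constant, let
$n$ be large in terms of $C$, and put $T=\max(t,t_0)$. Then $2\sqrt n\le T\le2n-2C\sqrt n$.
We assume that
\begin{equation}\label{eq:contra}
E>\nu(T)-1
\end{equation}
and derive a contradiction. In the rest of this section the constants in $O(\cdot)$ are absolute and
independent of $C$. Since $\nu(T)\ge1$, Statement~\ref{st:1} gives $j\ge1$ and $\sigma\le4$. Put
\[
D=\nu(T)-g-\frac{(\ka+\sigma)^2}{4n},\qquad s=h_1,\qquad m=n-j .
\]
Since $\sum_i h_i=\la\le T$ and $P\in\B(Z)$, we have $0\le\eps\le s\le\min(1,T/n)$ and $g\le js$.

\begin{statement}\label{st:2}
We have $0\le\nu(T-\ka)-g\le D<1$, and
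\[
\ka T\le8n,\qquad |j-T/2|\le4\sqrt n,\qquad m\ge\frac C2\sqrt n,\qquad \eps\le\frac{nD}{j(m-1)} .
\]
\end{statement}

\begin{proof}
By Statement~\ref{st:1} and \eqref{eq:nu} we have $E\le\nu(T)-D$, so $D<1$. The bound for the slope
of $\nu$ gives $\nu(T)-\nu(T-\ka)\ge\ka(2T-\ka-4)/(4n)$. Also $(\ka+\sigma)^2\le\ka^2+16\ka$ and
$2\ka\le T$. For $T\ge40$ it follows, with \eqref{eq:defect}, that
\[
D\ge\frac{\ka T}{8n}+\nu(T-\ka)-g,\qquad
\nu(T-\ka)-g\ge\nu(T-\ka)-\nu_j(T-\ka)+\frac{j(m-1)}n\eps\ge0 .
\]
This gives the bounds for $\ka T$ and $\eps$. By \eqref{eq:nu} it also gives
$(j-\frac{T-\ka-1}2)^2\le n+\frac14$. As $\ka\le4\sqrt n$, the bounds for $j$ and $m$ follow.
\end{proof}

Now we extract a divisor. Put
\[
r=\begin{cases}\lfloor j/2\rfloor,&T\le n/5,\\ j-\lceil n/\sqrt m\,\rceil,&T>n/5,\end{cases}
\qquad\qquad \eps'=\frac{j\eps}{j-r}\le\frac{nD}{(j-r)(m-1)} .
\]
In the first case $m-1\ge n/2$, so $\eps'\le\min(2s,4D/j)$. In the second case $r\ge n/11$ and
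$\eps'\le2D/\sqrt m$. In both cases $\eps'\le2/5$. By \eqref{eq:last} we may apply
Lemma~\ref{lm:div} to the shortest form $S_1$. We obtain an irreducible form $A$, and we add its
numbers $d,\mu,\chi,\ell,u_i$ to the list of parameters. They satisfy
\begin{equation}\label{eq:ell}
\ell\ge d(1-\eps')+r\mu,\qquad 0\le\mu\le s,\qquad 0\le\chi\le d\mu .
\end{equation}

\begin{statement}\label{st:3}
For every $0\le y\le u$ we have
\[
G(y):=y-\frac{(y-1)_+(y+2\ka+2\sigma)}{4n}-(d+1)\mu+\frac\chi3<1-D .
\]
\end{statement}

\begin{proof}
Put $y_i=yu_i/u$. Let $Z''$ have the same centres as $Z$ and the radii
$\rho_i''=\min(\delta_i,Q^{-y_i})$. Then $\rho_i\le\rho_i''\le\delta_i$, so $\ka(Z'')=\ka$ and
$P,P_1\in\B(Z'')$. Write $\prod_i\rho_i''=Q^{-\tau}$. Then $\la(Z'')=\ka+\tau$ and $\tau\le\sigma+y$.

Fix $A$. The centre $\zeta_i$ lies within $Q^{-y_i}$ of a root of $A$. To within $\rho_i''$, a real
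centre therefore has $\ll Q^{-y_i}/\rho_i''$ positions, and a conjugate pair has
$\ll(Q^{-y_i}/\rho_i'')^2$. So the systems $Z''$ fall into $Q^{\tau-y+o(1)}$ classes. By
Lemmas~\ref{lm:count} and~\ref{lm:disc}, the number of forms $P$ is at most
\[
Q^{(d+1)\mu-\chi/3}\;Q^{\tau-y}\;Q^{n+1-\ka-\tau+\nu(\ka+\sigma+y)+o(1)} .
\]
With \eqref{eq:partners} this gives $E\le g+\nu(\ka+\sigma+y)-y+(d+1)\mu-\chi/3$.
By \eqref{eq:nu} we have $\nu(\ka+\sigma+y)\le(\ka+\sigma+(y-1)_+)^2/(4n)$. Hence
$E\le\nu(T)-D-G(y)$, and the claim follows from \eqref{eq:contra}.
\end{proof}

Let $d_0=3200^2$. The last two statements contradict each other.

\begin{statement}\label{st:4}
We have $d>d_0$.
\end{statement}

\begin{proof}
Let $d\le d_0$. By Lemma~\ref{lm:tree} and \eqref{eq:ell}, $u\ge1-\eps'+r\mu/d$.

Suppose that $j\ge n^{1/4}$. Then $\eps'\le D$ and $r\ge2d(d+1)$, so we may take
$y=1-\eps'+2(d+1)\mu$. We have $y+2\ka+2\sigma\le2n$ and $(y-1)_+\le2(d+1)\mu$. Thus
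$G(y)\ge1-\eps'\ge1-D$, contrary to Statement~\ref{st:3}.

Suppose that $j<n^{1/4}$. By Statement~\ref{st:2} we have $T\le9\sqrt n$, so $s\le9n^{-1/2}$ and
$g\le9n^{-1/4}$. Since $T-\ka\ge T/2\ge\sqrt n$, it follows that $D\ge\nu(\sqrt n)-g\ge1/5$. But
$1-2s\le u$ and $G(1-2s)\ge1-(d+3)s\ge4/5$. This again contradicts Statement~\ref{st:3}.
\end{proof}

\begin{statement}\label{st:5}
We have $d\le d_0$.
\end{statement}

\begin{proof}
The function $\Phi(y)=y-y^2/(4n)$ increases for $y\le2n$ and has slope at most $1$ for $y\ge0$.
Since $u\le T$, we have $u(\ka+\sigma)/(2n)\le8$. So $G(u)<1$ implies $\Phi(u)-d\mu+\chi/3<10$.
Also $\ka\chi\le\ka dT/n\le8d$, so $u\ge\ell-\chi-6\sqrt d$ by Lemma~\ref{lm:tree}. With
\eqref{eq:ell} we obtain
\begin{equation}\label{eq:star}
\Phi\big(d(1-\eps')+r\mu-\chi\big)-d\mu+\chi/3\le16\sqrt d .
\end{equation}
If $T\le n/5$, then $\mu\le1/5$ and the left side is at least $\Phi(2d/5)-d/5\ge0.16\,d$.
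Hence $d\le10^4$.

Let $T>n/5$. By Statement~\ref{st:2} we have $\ka\le40$, $\eps=O(n^{-1/2})$ and
$g=T^2/(4n)+O(1)=j^2/n+O(\sqrt n)$. Thus $s=g/j+\eps=j/n+O(n^{-1/2})$. Since $C$ and $n$ are large,
\[
s\ge\frac1{11},\qquad \eta:=1-s\ge\frac m{2n},\qquad \frac rn=s+O(m^{-1/2}),\qquad
\eps'=O(m^{-1/2}).
\]
So $d(1-\eps')+r\mu\ge(1-\xi)(d+ns\mu)$ for some $0\le\xi=O(m^{-1/2})$. As $1/m\le8\eta/C^2$, we may
assume that $\xi\le\frac1{100}$ and $\xi^2\le\frac\eta{100}$. Write $d=xn$ and $\chi=bd\mu$. The left
side of \eqref{eq:star} is then at least $n\Psi$, where
\[
\Psi=1-\Big(1-\frac{(1-\xi)(x+s\mu)-bx\mu}2\Big)^2-x\mu+\frac{bx\mu}3 .
\]
This function is concave in each of the variables $x\in[0,1]$, $\mu\in[0,s]$ and $b\in[0,1]$
separately. At the vertices of this box we have the following bounds.
\begin{itemize}
\item For $\mu=0$: $\Psi=0$ at $x=0$, and $\Psi\ge\frac12$ at $x=1$.
\item For $\mu=s$, $x=0$: $\Psi\ge\frac34(1-\xi)s^2\ge\frac1{200}$.
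\item For $\mu=s$, $x=1$, $b=0$: $\Psi\ge\eta-\frac12(1-s^2)^2-2\xi^2\ge\frac\eta3$, because
$(1-s)(1+s)^2\le\frac{32}{27}$.
\item For $\mu=s$, $x=1$, $b=1$: $\Psi\ge1-\frac23s-\frac14(1+s-s^2)^2-2\xi\ge\frac1{20}$, because
$\frac23s+\frac14(1+s-s^2)^2$ increases on $[0,1]$ to the value $\frac{11}{12}$.
\end{itemize}
Hence $\Psi\ge x/2$ on the face $\mu=0$, and $\Psi\ge\eta/200$ on the face $\mu=s$. So
$\Psi\ge\min(x,\eta)/200$ everywhere, and \eqref{eq:star} gives $\min(d,n\eta)\le3200\sqrt d$.
But $n\eta\ge C\sqrt n/4>3200\sqrt d$ when $C>12800$. Therefore $d\le d_0$.
\end{proof}

Thus \eqref{eq:contra} is false, that is, $E\le(\nu(t)-1)_+$. Theorem~\ref{th:main} is proved.

\section{Proof of Theorems \ref{th:int} and \ref{th:der}}

Given an interval of length $Q^{-t}$, take one disc of radius $Q^{-t}$ at its midpoint and $n-1$ discs
of radius $1$. Then $\la=t$, and every polynomial of degree $n$ and height at most $Q$ with a root in
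the interval has norm $\ll Q$. Distinct minimal polynomials of degree $n$ are coprime, and
$n+1-t+\nu(t)\ge0$. So Lemma~\ref{lm:count} gives the upper bound of Theorem~\ref{th:int}.

For $t\le2$ we have $\nu(t)=0$. The lower bound then follows from the pigeonhole principle, since
$(-\frac12,\frac12)$ contains $\gg Q^{n+1}$ algebraic numbers of degree $n$ and height at most $Q$
\cite{BG}. For $t>2$ take $j$ and $\theta$ as in \eqref{eq:theta}. Choose an integer $q\ge3$ with
$q\asymp Q^{\theta/(j+1)}$ and an odd integer $b$ with $Q/4\le2bq\le Q/2$. For a small $c>0$ and
$V\in\Z[x]$ consider
\[
P_V(x)=x^n-2b(qx-1)+4(qx-1)^{j+1}V(x),\qquad \deg V\le n-j-1,\quad H(V)\le cQ^{1-\theta}.
\]
These polynomials have height at most $Q$. They are primitive and pairwise non-proportional because
$q^nP_V(1/q)=1$. They are irreducible of degree $n$ by Eisenstein's criterion at $2$.

The polynomial $P_0$ has a root $\alpha$ with $|\alpha-1/q|\ll q^{-n}Q^{-1}$, and
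$Q^{-t}\ll q^{-n}Q^{-1}$. At the points $\alpha\pm\frac12Q^{-t}$ it takes values of opposite signs
and of size $\gg Q^{1-t}$. At the same points
\[
|P_V-P_0|\ll cQ^{1-\theta}(q^{1-n}Q^{-1})^{j+1}\asymp cQ^{1-t}.
\]
So every $P_V$ has a root between these two points. By \eqref{eq:theta} there are
$\gg Q^{n+1-t+\nu(t)}$ choices of $V$. This proves Theorem~\ref{th:int}.

For Theorem~\ref{th:der}, cover $(-\frac12,\frac12)$ by $\ll Q^v$ intervals of length $Q^{-v}$.
For each interval take two discs of radius $Q^{-v}$ at its midpoint and $n-2$ discs of radius $1$, so
that $\la=3v$. By Taylor's formula, every $P\in\PP_n(Q,v)$ whose root $\alpha$ lies in the interval
has norm $\ll Q$. As above, Lemma~\ref{lm:count} gives
\[
\#\PP_n(Q,v)\ll Q^{n+1-2v+\nu(3v)} .
\]
By \eqref{eq:nu}, the inequality $\nu(3v)\le v$ holds at $v=0$ and at $v=\frac49(n+1)$.
By convexity it holds between these values. This proves Theorem~\ref{th:der}.

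\end{document}
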